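# The Scott rank of Polish metric spaces: an elementary counterexample and the sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Doucha's 2014 paper states that every Polish metric space has countable Scott rank. That statement is false. The correct bound is $\omega_1$, and Törnquist showed in 2026, by set-theoretic methods, that it is attained. We give a short elementary proof of both the bound and its sharpness. Our space of rank $\omega_1$ consists of a compact set and countably many isolated points, and it is verified by two inductions on countable ordinals.

## 1. Introduction

Fokina, Friedman, Koerwien and Nies [FFKN] asked whether every Polish (complete separable) metric space has countable Scott rank. The main theorem of Doucha [D1] asserts that it does. **That theorem is false, so it cannot be proved as stated.** We prove its sharp corrected form, which consists of the following two theorems.

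**Theorem A.** There is a bounded, locally compact Polish metric space $X$ with the following property. For every $\alpha<\omega_1$ there are points $p^+,p^-\in X$ such that
$$p^+\equiv_\alpha p^-\qquad\text{and}\qquad p^+\not\equiv_{\omega\cdot\alpha+2}p^-.$$
The space $X$ is the union of a compact set and countably many points, each at distance at least $1$ from all other points.

**Theorem B** (Doucha). Let $\bar a,\bar b$ be tuples in a Polish metric space $Y$. If $\bar a\equiv_\alpha\bar b$ for all $\alpha<\omega_1$, then some isometry of $Y$ onto itself maps $\bar a$ to $\bar b$.

**Corollary.** Every Polish metric space has Scott rank at most $\omega_1$, and $X$ has Scott rank exactly $\omega_1$.

### Previous results

Compact spaces have countable Scott rank, and countable Polish spaces can have arbitrarily large countable rank [FFKN]. After the erratum [D2], what remained of the main theorem of [D1] was Theorem B and the bound $\omega_1$. Chan [C] reproved the bound using admissible sets, and Nies and Turetsky [NT] reproved it using computability theory. Chan also showed that the rank is countable for rigid spaces and for proper spaces, that is, spaces whose closed balls are compact.

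Törnquist settled the question by constructing a Polish metric space of rank exactly $\omega_1$ ([T1]; see also [T2]). Priority for the existence of a counterexample is his. He describes his proof as using "a fair amount of moderately 'serious' set theory" [T1].

### What is new

The contribution of this paper is the construction and proof of Theorem A.

* The space, the pairs of points and the back-and-forth responses are all explicit. Beyond elementary topology and induction on countable ordinals, the proof uses only the fact that every countable ordinal embeds in $\mathbb Q$.
* The space is locally compact. Hence Chan's theorem does not extend from proper spaces to locally compact ones.

My comparison with Törnquist's proof rests on his description in [T1], since I have not had access to the full text of [T2]. Theorem B is not new. The proof given here is Doucha's pigeonhole argument, with the simultaneous games and nonstationary sets removed.

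The construction adapts three familiar devices. The first is the parity gadget of Cai, Fürer and Immerman [CFI], together with the strategy of moving a parity defect out of the opponent's sight. The second is the coding of branches of a tree by automorphisms, as in the work of Makkai [Ma] and Morozov [Mo]. The third is the classical construction of almost disjoint families from initial segments of reals.

## 2. Definitions

A metric space $Y$ is viewed as a structure with the relations $d(u,v)<q$ and $d(u,v)>q$ for positive rational $q$. For finite tuples $\bar a,\bar b$ of the same length, the back-and-forth relations are as follows.

* $\bar a\equiv_0\bar b$ if $d(a_i,a_j)=d(b_i,b_j)$ for all $i,j$.
* $\bar a\equiv_{\beta+1}\bar b$ if for every $c\in Y$ there are $c',c''\in Y$ with $\bar ac\equiv_\beta\bar bc'$ and $\bar ac''\equiv_\beta\bar bc$.
* For limit $\lambda$, $\bar a\equiv_\lambda\bar b$ if $\bar a\equiv_\beta\bar b$ for all $\beta<\lambda$.

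Routine inductions show that $\equiv_\alpha$ is preserved when corresponding entries are deleted, and that $\equiv_\alpha$ implies $\equiv_\beta$ for $\beta\le\alpha$. Tuples matched by an isometry of $Y$ onto itself are $\equiv_\alpha$ for every $\alpha$.

As in [D1], $\operatorname{sr}(\bar a,\bar b)$ is the least $\alpha$ with $\bar a\not\equiv_\alpha\bar b$, or $-1$ if there is none. The *Scott rank* of $Y$ is the supremum of $\operatorname{sr}(\bar a,\bar b)+1$ over all such pairs.

Theorem B implies that $\operatorname{sr}(\bar a,\bar b)<\omega_1$ for every pair. Theorem A says that in $X$ these ordinals are unbounded in $\omega_1$. The Corollary follows.

## 3. The space

### Trees

Enumerate $\mathbb Q$ as $r_0,r_1,\dots$. Let $S$ be the countable tree of all finite sequences
$$s=\big((q_0,e_0),\dots,(q_{n-1},e_{n-1})\big),\qquad q_i\in\mathbb Q,\quad e_i\in\{0,1\}.$$
Its root is the empty sequence $\varnothing$, and the *children* of $s$ are its extensions by one term. The *star* at $s$ is
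$$C_s=\{s\}\cup\{\text{children of }s\}.$$

Let $P=\{x\subseteq\mathbb Q:0\in x\}$, a compact subset of $2^{\mathbb Q}$. For $x\in P$, let $T_x$ consist of the nodes $s$ as above such that

1. $q_0>q_1>\dots>q_{n-1}$, and all the $q_i$ belong to $x$;
2. for each $i<n$, we have $e_i=1$ if and only if $r_i\in x$.

The set $T_x$ contains the root and is closed under initial segments. Put
$$A_x=\{\varnothing\}\cup\{t\in S\setminus T_x: t\text{ is a child of a node of }T_x\}.$$
Since $0\in x$, some child of the root lies in $T_x$. Thus $A_x$ contains the root but not all its children, so $A_x$ is not a star.

### Points

The points of our space are functions $u:S\to\{-1,0,1\}$. Write $\operatorname{supp}u=\{s:u(s)\ne0\}$, and define two sets of such functions:

* $K$ is the set of all $u$ such that $\operatorname{supp}u=A_x$ for some $x\in P$.
* $V$ is the set of all $u$ such that $\operatorname{supp}u$ is a star and $u$ takes the value $-1$ a finite, even number of times.

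These sets are disjoint. Let $X=K\cup V$.

### The metric

For $u,v\in X$, put $\delta(u,v)=0$ if $u=v$ or $u,v\in K$, and $\delta(u,v)=1$ otherwise. This is a pseudometric. Enumerate $S$ without repetition as $\sigma_1,\sigma_2,\dots$, and define the metric
$$d(u,v)=\delta(u,v)+\sum_{n\ge1}4^{-n}\,|u(\sigma_n)-v(\sigma_n)|.$$
The right side is a base $4$ expansion with digits in $\{0,1,2\}$, so its value determines its digits. Therefore
$$d(u,v)=d(u',v')\iff \delta(u,v)=\delta(u',v')\ \text{ and }\ |u-v|=|u'-v'|\text{ pointwise on }S. \tag{1}$$

On $K$, the metric $d$ induces the product topology. Whether a given node lies in $A_x$ depends on the membership in $x$ of only finitely many rationals. So the map
$$P\times\{-1,1\}^S\to K,\qquad (x,\varepsilon)\mapsto\varepsilon\cdot\mathbf 1_{A_x},$$
is a continuous surjection, and $K$ is compact.

The set $V$ is countable, and each of its points is at distance at least $1$ from every other point of $X$. In particular, a Cauchy sequence is either eventually constant or eventually in $K$. Hence $X$ is complete, separable, bounded and locally compact.

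## 4. Proof of Theorem A

The points $p^+$ and $p^-$ will have support $A_x$ and differ only in their sign at the root. The parity condition forces any attempt to match them to carry this sign change along a branch of $T_x$. If $x$ is well-ordered, the attempt must eventually fail. However, each point of $X$ sees only finitely many levels of $T_x$, so the failure can be postponed for a long time.

**Lemma 1.** For every $u\in X$ and $x\in P$, the nodes of $\operatorname{supp}u\cap T_x$ have bounded length.

*Proof.* This is clear if the support is a star. It is also clear if the support is $A_x$, since $A_x\cap T_x=\{\varnothing\}$.

Suppose the support is $A_y$ with $y\ne x$. Choose $i$ such that $r_i$ lies in exactly one of $x,y$. By condition 2, the nodes of $T_x\cap T_y$ have length at most $i$. Every nonroot node of $A_y\cap T_x$ is a child of such a node, so it has length at most $i+1$. ∎

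For $t\in S$, let $g_tu$ be the function obtained from $u$ by reversing its sign at every initial segment of $t$, including $\varnothing$ and $t$.

**Lemma 2.** The map $g_t$ preserves supports and is an isometric involution of $\{u\in X:u(t)=0\}$.

*Proof.* Clearly $g_t$ is an involution on functions that preserves supports and the pointwise differences $|u-v|$. In particular it preserves $K$.

Suppose $u\in V$ has support $C_s$ and $u(t)=0$. Then $s\neq t$. If $s$ is a proper initial segment of $t$, then $C_s$ contains exactly two initial segments of $t$. Otherwise it contains none. In both cases the parity condition is preserved, so $g_tu\in V$.

Thus $g_t$ preserves $\delta$ on the given set, and hence it preserves $d$. ∎

Now fix $\alpha<\omega_1$. Choose a well-ordered set $x\subseteq\mathbb Q$ of order type $\gamma=\omega\cdot\alpha+1$. After a translation we may assume that $0\in x$. Write $T=T_x$.

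Let $p^+=\mathbf 1_{A_x}$, and let $p^-$ agree with $p^+$ except that $p^-(\varnothing)=-1$. Both points lie in $K$.

Put $\rho(\varnothing)=\gamma$. For a node $t\in T$ with last term $(q,e)$, let $\rho(t)$ be the order type of $\{r\in x:r<q\}$. By the definition of $T$, every $t\in T$ satisfies
$$\{\rho(t'):t'\in T\text{ is a child of }t\}=\{\beta:\beta<\rho(t)\}. \tag{2}$$

### Step 1: $p^+\equiv_\alpha p^-$

Say that $u\in X$ *avoids* $t\in T$ if $u$ vanishes at $t$ and at every extension of $t$ in $T$.

**Lemma 3.** If $t\in T$, $\rho(t)\ge\omega\cdot\beta$, and every entry of the tuple $\bar a$ avoids $t$, then $\bar a\equiv_\beta g_t\bar a$.

*Proof.* We use induction on $\beta$, for all $t$ and $\bar a$ at once. The case $\beta=0$ is Lemma 2, and the limit case is immediate.

Let $\beta=\eta+1$ and let $c\in X$. By Lemma 1, there is $n$ such that $c$ vanishes at all nodes of $T$ of length greater than $n$. Since $\rho(t)\ge\omega\cdot\eta+\omega$, property (2) lets us pass from $t$ through successive children in $T$ with $\rho$-values
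$$\omega\cdot\eta+n,\quad \dots,\quad \omega\cdot\eta+1,\quad \omega\cdot\eta.$$
Call the last node $t'$. It has length greater than $n$, so $c$ avoids $t'$. By Lemma 2, the function $c'=g_{t'}c$ lies in $X$, avoids $t'$, and satisfies $g_{t'}c'=c$.

The entries of $\bar a$ also avoid $t'$. The sign changes $g_t$ and $g_{t'}$ differ only at nodes of $T$ extending $t$, where all entries of $\bar a$ vanish. Hence $g_{t'}\bar a=g_t\bar a$.

Apply the induction hypothesis at $t'$ to the tuples $\bar ac$ and $\bar ac'$. It gives
$$\bar a\,c\equiv_\eta(g_t\bar a)\,c'\qquad\text{and}\qquad \bar a\,c'\equiv_\eta(g_t\bar a)\,c.$$
Since $c$ was arbitrary, $\bar a\equiv_{\eta+1}g_t\bar a$. ∎

By (2), the root has a child $t\in T$ with $\rho(t)=\omega\cdot\alpha$. Since $A_x\cap T=\{\varnothing\}$, the point $p^+$ avoids $t$ and $g_tp^+=p^-$. Lemma 3 gives $p^+\equiv_\alpha p^-$.

### Step 2: $p^+\not\equiv_{\gamma+1}p^-$

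For $s\in S$, let $v_s=\mathbf 1_{C_s}$. This is a point of $V$.

**Lemma 4.** If $s\in T$, $w\in X$ and $w(s)=-1$, then $(p^+,v_s)\not\equiv_{\rho(s)}(p^-,w)$.

*Proof.* Take a counterexample $s,w$ with $\rho(s)$ least. Then $d(p^+,v_s)=d(p^-,w)$, so (1) gives $w\in V$ and
$$|p^+-v_s|=|p^--w|. \tag{3}$$
The functions $p^+$ and $p^-$ agree modulo $2$, so by (3) the same holds for $v_s$ and $w$. That is, $\operatorname{supp}w=C_s$. Since $w(s)=-1$, the parity condition gives a child $t$ of $s$ with $w(t)=-1$.

If $t\notin T$, then $t\in A_x\setminus\{\varnothing\}$, so $p^+(t)=p^-(t)=v_s(t)=1$. Evaluating (3) at $t$ would then give $0=2$. Hence $t\in T$, and $\rho(t)<\rho(s)$.

We can therefore find $w'\in X$ with
$$(p^+,v_s,v_t)\equiv_{\rho(t)}(p^-,w,w').$$
Since $v_s(t)=v_t(t)$, (1) gives $w'(t)=w(t)=-1$. Deleting the middle entries shows that $t,w'$ is also a counterexample. This contradicts the minimality of $\rho(s)$. ∎

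Suppose that $p^+\equiv_{\gamma+1}p^-$. Then $(p^+,v_\varnothing)\equiv_\gamma(p^-,w)$ for some $w\in X$. Since $p^+(\varnothing)=v_\varnothing(\varnothing)$, (1) gives $w(\varnothing)=p^-(\varnothing)=-1$. This contradicts Lemma 4 for $s=\varnothing$.

As $\gamma+1=\omega\cdot\alpha+2$, and $X$ does not depend on $\alpha$, Theorem A is proved. ∎

## 5. Proof of Theorem B

We may assume that $Y$ is nonempty. Let $D\subseteq Y$ be countable and dense. Call a finite sequence $(u_i,v_i)_{i<n}$ in $D\times D$ *good* if for every $\alpha<\omega_1$ there are $\bar y,\bar z\in Y^n$ such that
$$\bar a\bar y\equiv_\alpha\bar b\bar z,\qquad d(u_i,y_i)<2^{-i},\qquad d(v_i,z_i)<2^{-i}\qquad(i<n).$$
The empty sequence is good by hypothesis.

*A good sequence of length $n$ has a good extension with any prescribed $u_n\in D$.* To see this, for each $\alpha<\omega_1$ take witnesses $\bar y,\bar z$ for the ordinal $\alpha+1$. Choose $z\in Y$ with $\bar a\bar yu_n\equiv_\alpha\bar b\bar zz$, and choose $v^\alpha\in D$ with $d(v^\alpha,z)<2^{-n}$. Since $D$ is countable, some point $v_n$ equals $v^\alpha$ for unboundedly many $\alpha<\omega_1$. The relations $\equiv_\alpha$ decrease with $\alpha$, so appending $(u_n,v_n)$ gives a good sequence. By symmetry, we may prescribe $v_n$ instead.

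Alternating these two steps, build an infinite sequence $(u_i,v_i)_{i<\omega}$ whose finite initial segments are good, and in which every point of $D$ occurs infinitely often in each coordinate. Goodness for $\alpha=0$ and the triangle inequality give, for all $i,j,k$,
$$|d(u_i,u_j)-d(v_i,v_j)|\le 2^{1-i}+2^{1-j}, \tag{4}$$
$$|d(a_k,u_i)-d(b_k,v_i)|\le 2^{1-i}. \tag{5}$$

Let $R\subseteq Y^2$ be the set of limits of convergent subsequences of $(u_i,v_i)_{i<\omega}$. By (4), we have $d(u,u')=d(v,v')$ whenever $(u,v),(u',v')\in R$.

Every $u\in Y$ is the limit of a subsequence of $(u_i)$. The corresponding subsequence of $(v_i)$ is Cauchy by (4), so it converges. Thus $R$ has domain $Y$, and by symmetry it has range $Y$. So $R$ is the graph of an isometry of $Y$ onto itself. By (5), this isometry sends each $a_k$ to $b_k$. ∎

## 6. Where the 2014 argument breaks

To exclude rank exactly $\omega_1$, the argument of [D1] repeatedly splits a set $X_{R_s}$ of pairs of tuples into countably many pieces $X_{R_{sn}}$. Some of these splittings are made according to the responses of winning strategies. The last paragraph of the proof then uses the identity
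$$\overline{X_{R_s}}=\bigcup_n\overline{X_{R_{sn}}}.$$
Closure does not commute with infinite unions: a convergent sequence of pairs may meet each piece only finitely often. Theorem A shows that this gap cannot be repaired, even for locally compact spaces.
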